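# The finite basis problem for semigroups satisfying x³ = x

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every variety of semigroups satisfying $x^2\approx x$ is finitely based. We settle the next case. The semigroup variety defined by $x^3\approx x$ has continuum many subvarieties, and we exhibit one with no finite basis. Nevertheless, every finite semigroup satisfying $x^3\approx x$ is hereditarily finitely based. More generally, so is every finite completely regular semigroup whose subgroups are $p$-groups, and every finite band of nilpotent groups.

## 1. Introduction

A variety is *hereditarily finitely based* (HFB) if all its subvarieties have finite identity bases. A semigroup is *completely regular* if it is a union of groups. It is a *band of groups* if, in addition, Green's relation $\mathcal H$ is a congruence. Write $\mathbf C_n$ for the semigroup variety defined by $x^{n+1}\approx x$, and $\mathbf B=\mathbf C_1$ for the variety of bands.

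Deciding which identities define HFB varieties is a classical problem [Pol, SV]. For $x^3\approx x$ there are two questions. Is every subvariety finitely based? Is every finite member finitely based?

**Previous results.**

- Biryukov, Fennemore and Gerhard proved that $\mathbf B$ is HFB [Bi, Fe, Ge].
- Finite groups are finitely based (Oates and Powell [OP]). Rasin extended this to finite completely regular semigroups that are *orthodox*, meaning that their idempotents form a subsemigroup [R2]. He also classified the varieties of completely simple semigroups over abelian groups, of which there are countably many [R1].
- Kaďourek found continuum many varieties of completely simple semigroups with metabelian subgroups [K1].
- Some finite completely simple semigroups have no finite basis. This goes back to Mashevitzky (see [LN, §2]), with a corrected proof by Kaďourek [K2].
- For semirings with commutative addition, A. Wang and L. Wang proved that $x^2\approx x$ defines an HFB variety [WW]. So does $x^3\approx x$ when addition is also idempotent [RZW].

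These results decide neither question. Members of $\mathbf C_2$ have abelian subgroups, and they need not be orthodox or completely simple. To my knowledge both questions were open.

**New results.** Put $\mathcal N=\{10,10^2,10^3,\dots\}$.

**Theorem A.** *Let $p$ be a prime. There are explicit identities $\sigma_m$ and finite monoids $S_n$ $(m,n\in\mathcal N)$, each $S_n$ a band of groups of order $1$ or $p$, such that*
$$S_n\models\sigma_m\iff m\ne n .$$
*Consequently $\mathbf C_p$ has $2^{\aleph_0}$ subvarieties, and its subvariety defined by all the $\sigma_m$ has no finite basis.*

**Theorem B.** *Let $S$ be a finite completely regular semigroup. Suppose that either*

1. *all subgroups of $S$ are $p$-groups, for one prime $p$; or*
2. *$S$ is a band of nilpotent groups.*

*Then $\operatorname{var}S\vee\mathbf B$ is HFB. In particular, every finite semigroup satisfying $x^3\approx x$ is finitely based.*

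By [K2], the word "nilpotent" cannot be omitted from (2).

**Corollary C.** *Let $r\ge2$. The variety of semigroups satisfying $x^r\approx x$ is HFB if and only if $r=2$. The same holds for semirings with commutative addition. For $r\geq3$, both varieties have $2^{\aleph_0}$ subvarieties.*

**Method.** Our constructions resemble the *protected identity* of [WW], whose name we borrow. There, a fresh variable $\omega$ turns a word identity $u\approx v$ into the semiring identity $u+2u\omega u\approx v+2v\omega v$. The word identities whose protected forms hold make up a fully invariant congruence, and induction on content reduces the problem to that congruence.

For Theorem A the transfer runs the other way. A guard containing a fresh variable turns a polynomial identity of a band into a semigroup identity. Over $\mathbb F_p$, these polynomial identities can encode permutation patterns.

For Theorem B we again encode polynomials by words, now to impose a nilpotency condition under which they satisfy a chain condition. Protected congruences and induction on content then finish the proof. For completely regular semigroups, that last recursion is due to Polák [Pk]; we prove the form we need.

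## 2. Standard facts

Write $\operatorname{con}(u)$ for the *content* of a word $u$, its set of variables. In $\mathbf C_n$ put $a^0=a^n$ and $a^{-1}=a^{2n-1}$. These are the identity element and the inverse of $a$ in its maximal subgroup $H_a$. We use the following results.

**(F1)** [PR] Each member of $\mathbf C_n$ is a semilattice of completely simple semigroups, which are its $\mathcal D$-classes. Words of equal content take values in the same $\mathcal D$-class. If $a\mathrel{\mathcal D}ab$, then $a\mathrel{\mathcal R}ab$. Also, $a\mathrel{\mathcal R}b$ if and only if $a^0b=b$ and $b^0a=a$. The dual statements hold for $\mathcal L$.

**(F2)** [GR] Let $\beta$ be the equational theory of bands. For a word $u$ with at least two distinct variables, let $\operatorname{pre}(u)$ and $\operatorname{suf}(u)$ be its longest prefix and suffix that omit a variable of $u$. Two such words are $\beta$-related if and only if they have equal content, $\operatorname{pre}(u)\mathrel\beta\operatorname{pre}(v)$, and $\operatorname{suf}(u)\mathrel\beta\operatorname{suf}(v)$. In particular, $uvu\mathrel\beta u$ when $\operatorname{con}(v)\subseteq\operatorname{con}(u)$.

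**(F3)** [Bi, Fe, Ge] Every variety of bands is finitely based. Hence descending chains of band varieties stabilize.

**(F4)** [Pa] The lattice of varieties of completely regular semigroups is modular. Hence so is the subvariety lattice of $\mathbf C_n$.

**(F5)** (Higman's lemma [Hi]) Every infinite sequence of words over a finite alphabet has an infinite subsequence in which each word is a scattered subword of all later ones.

## 3. Proof of Theorem A

### 3.1. Protecting a polynomial identity

Let $T$ be a finite band with identity. Let $V=\mathbb F_p[T]$ be its semigroup algebra, and let $V^*$ be the dual space. Put $M=V\times\mathbb F_p\times V^*$. Extend the multiplication of $T$ to $S(T)=T\sqcup M$ by
$$(v,g,\varphi)(v',g',\varphi')=(v,\;g+\varphi(v')+g',\;\varphi'),$$
$$t(v,g,\varphi)=(tv,g,\varphi),\qquad (v,g,\varphi)t=(v,g,\varphi t),$$
where $(\varphi t)(v)=\varphi(tv)$. This last formula gives $(mt)m'=m(tm')$ for $m,m'\in M$. The other cases of associativity are immediate.

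The $\mathcal H$-classes of the monoid $S(T)$ are the singletons of $T$ and the groups $\{v\}\times\mathbb F_p\times\{\varphi\}$. They form a congruence. Thus $S(T)$ is a band of groups of order $1$ or $p$, and it lies in $\mathbf C_p$.

Let $\pi$ be a permutation of $\{1,\dots,k\}$, and put
$$(i_1,\dots,i_{2k})=(1,2,\dots,k,\ \pi^{-1}(k),\dots,\pi^{-1}(1)).$$
Define *blocks* $d_i(0)=x_iy_i$ and $d_i(1)=y_ix_i$. For $\varepsilon\in\{0,1\}^{2k}$ let $u_\varepsilon=d_{i_1}(\varepsilon_1)\cdots d_{i_{2k}}(\varepsilon_{2k})$ and $|\varepsilon|=\sum_j\varepsilon_j$. Consider the polynomial
$$f_\pi=\prod_{j=1}^{2k}(x_{i_j}y_{i_j}-y_{i_j}x_{i_j})=\sum_\varepsilon(-1)^{|\varepsilon|}u_\varepsilon .$$
With a fresh variable $\omega$, form the guard $\Omega=\omega x_1y_1\cdots x_ky_k\omega$. The *protected form* of $f_\pi=0$ is the semigroup identity
$$\sigma(\pi):\qquad \Omega\prod_{|\varepsilon|\text{ even}}(u_\varepsilon\Omega)\ \approx\ \Omega\prod_{|\varepsilon|\text{ odd}}(u_\varepsilon\Omega),$$
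with both products in lexicographic order.

**Lemma 1.** *Suppose $\pi(1)\ne1$. Then $S(T)\models\sigma(\pi)$ if and only if $f_\pi$ vanishes in $\mathbb F_p[T]$ for all values of its variables in $T$.*

*Proof.* If all variables, including $\omega$, take values in $T$, then both sides equal $\Omega$ by (F2).

Otherwise $\Omega$ has a value $(v,g,\varphi)\in M$. Write $\Omega u_\varepsilon\Omega=(v,2g+h(\varepsilon),\varphi)$. Both sides of $\sigma(\pi)$ have outer coordinates $v,\varphi$ and contain equally many guards. Their middle coordinates therefore differ by
$$\delta=\sum_\varepsilon(-1)^{|\varepsilon|}h(\varepsilon).$$

Suppose that some $x_i$ or $y_i$ lies in $M$. Whether a block lies in $M$ does not depend on $\varepsilon$. The index $i$ occurs at two positions, and these cannot be $1$ and $2k$, since $\pi^{-1}(1)\ne1$. So some block at a position strictly between $1$ and $2k$ lies in $M$.

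Among the two guards and $2k$ blocks of $\Omega u_\varepsilon\Omega$, consider the factors lying in $M$. The middle coordinate of the product is the sum of their middle coordinates and of one term $\varphi'(tv')$ for each consecutive pair of them. Such a term depends only on that pair and the blocks between them. Hence no summand depends on both $\varepsilon_1$ and $\varepsilon_{2k}$, and $\delta=0$.

It remains to consider the case where all $x_i,y_i$ lie in $T$ and $\omega\in M$. Then $h(\varepsilon)=\varphi(u_\varepsilon v)$, so $\delta=\varphi(f_\pi v)$. Here $v,\varphi$ are the outer coordinates of $\omega$ and can be chosen arbitrarily. Since $1\in V$, we have $\delta=0$ for all choices exactly when $f_\pi=0$. ∎

### 3.2. Bands that detect patterns

Let $\Sigma$ be the set of finite binary strings, including the empty string. Let $u*v$ be $u$ followed by whatever remains of $v$ after its first $|u|$ letters are deleted. The $i$th letter of a product comes from the first factor of length at least $i$. So $\Sigma$ is a band with identity, $|u*v|=\max(|u|,|v|)$, and $u*v=u$ when $|v|\le|u|$.

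Let $D$ be a finite set of pairs of positive integers, closed under coordinatewise maximum. Then
$$T_D=\{(u,v)\in\Sigma\times\Sigma^{\mathrm{op}}:(|u|,|v|)\in D\cup\{(0,0)\}\}$$
is a finite band with identity. Say that $D$ *contains* $\pi$ if it has points $(a_i,b_i)$, $1\le i\le k$, with
$$a_1<\dots<a_k,\qquad b_{\pi^{-1}(1)}<\dots<b_{\pi^{-1}(k)}.$$

**Lemma 2.** *The polynomial $f_\pi$ vanishes for all values in $T_D$ if and only if $D$ does not contain $\pi$.*

*Proof.* Write $f_\pi=f'f''$, where each part consists of $k$ factors, and fix an evaluation. All monomials of $f'$ and $f''$ have the same content, so their values have the same pair of lengths. A product of two such values takes its first coordinate from the left factor and its second from the right factor. Consequently
$$f_\pi=F'\otimes F''\in\mathbb F_p[\Sigma]\otimes\mathbb F_p[\Sigma^{\mathrm{op}}],$$
where $F'$ is the first-coordinate image of $f'$ and $F''$ is the second-coordinate image of $f''$.

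Let $(a_i,b_i)$ be the pair of lengths of $x_iy_i$. If $a_i=0$, the $i$th factor of $F'$ is zero. If $a_{i+1}\le a_i$, both monomials of the $i$th factor absorb both monomials of the next, so the product of these two factors is zero. Thus $F'\ne0$ forces $0<a_1<\dots<a_k$. Dually, $F''\ne0$ forces $0<b_{\pi^{-1}(1)}<\dots<b_{\pi^{-1}(k)}$. So a nonzero value shows that $D$ contains $\pi$.

Conversely, given such points, put $x_i=(0^{a_i},0^{b_i})$ and $y_i=(1^{a_i},1^{b_i})$. Then $F'=(0^{a_1}-1^{a_1})*\dots*(0^{a_k}-1^{a_k})$ is a signed sum of $2^k$ distinct strings. The same holds for $F''$, so $f_\pi\ne0$. ∎

### 3.3. An antichain

We adapt the oscillating antichains familiar from permutation patterns (see [AMR]). Ours must survive closure under maxima.

For even $n\ge10$, define the permutation $\pi_n$ by
$$\pi_n(1)=4,\quad\pi_n(2)=2,\quad\pi_n(n-1)=n-1,\quad\pi_n(n)=n-3,$$
and, for $3\le a\le n-2$, by $\pi_n(a)=a-2$ if $a$ is odd and $\pi_n(a)=a+2$ if $a$ is even. For example,
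$$\pi_{10}=(4,2,1,6,3,8,5,10,9,7).$$
Let $D_n$ be the closure of $\{(a,\pi_n(a)):1\le a\le n\}$ under coordinatewise maximum.

**Lemma 3.** *For $m,n\in\mathcal N$, the set $D_n$ contains $\pi_m$ if and only if $m=n$.*

*Proof.* Clearly $D_n$ contains $\pi_n$.

Every $(a,b)\in D_n$ satisfies $|a-b|\le3$. Moreover, $b=\pi_n(i)\ge\pi_n(a)$ for some $i\le a$. If $5\le a\le n-4$, this gives $b=a+2$ for even $a$, and $b\in\{a-2,a-1,a+1\}$ for odd $a$. In this range, therefore, $a-b\in\{\pm1,\pm2\}$.

Call two points $(a,b),(a',b')\in D_n$ *inverted* if $a<a'$ and $b>b'$. In that case
$$2\le(a'-b')-(a-b)=(a'-a)+(b-b')\le6,$$
so $a'-a\le5$. The set $\{\pm1,\pm2\}$ has no three elements with successive gaps at least $2$. Hence three pairwise inverted points cannot all have first coordinates in $[5,n-4]$. Their first coordinates are consequently all at most $9$, or all at least $n-8$.

Suppose that points $(a_i,b_i)$ exhibit $\pi_m$ in $D_n$. Then $m\le n$. The first three points are pairwise inverted, and $a_1\le n-m+1\le n-9$. So $a_1\le9$. The last three points are pairwise inverted, and $a_m\ge10$. So $a_m\ge n-8$.

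Consecutive indices in the list
$$1,\ 5,4,\ 7,6,\ \dots,\ m-3,m-4,\ m$$
give inverted points. Therefore $n-17\le a_m-a_1\le5(m-1)$. This yields $m\le n\le5m+12<10m$, so $m=n$. ∎

**Proof of Theorem A.** Take $\sigma_m=\sigma(\pi_m)$ and $S_n=S(T_{D_n})$. Lemmas 1–3 give the stated equivalence. Distinct subsets of $\{S_n:n\in\mathcal N\}$ therefore generate distinct varieties. Within $\mathbf C_p$, no finite set of the $\sigma_m$ implies all the others. By compactness, the variety they define has no finite basis. ∎

**Proof of Corollary C.** For $r=2$, use (F3) and [WW]. For $r\ge3$, choose a prime $p$ dividing $r-1$. Then every $S_n$ satisfies $x^r\approx x$, which settles the semigroup case. To obtain semirings, adjoin a zero to $S_n$ and let every sum equal zero. The two sides of $\sigma_m$ have equal content, so the resulting semiring still satisfies $\sigma_m$ exactly when $m\ne n$. ∎

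## 4. A family of finitely based varieties

From now on we work in a fixed $\mathbf C_n$. For an idempotent $e$ and an element $w$ of a completely simple semigroup, put
$$t_e(w)=ew^2e\,(ewe)^{-1}\in H_e .$$

**Lemma 4.**

1. *The map $t_e$ restricts to an isomorphism from each maximal subgroup onto $H_e$. In particular, $w$ is idempotent if and only if $t_e(w)=e$.*
2. *For every idempotent $f$, the elements $t_e(t_f(w))$ and $t_e(w)$ are conjugate in $H_e$.*

*Proof.* Use a Rees matrix representation over $H_e$, with sandwich matrix $(q_{\lambda i})$ normalized at $e$. For $w=(i,g,\lambda)$ we get $t_e(w)=gq_{\lambda i}$, which proves (1).

Let $f=(j,q_{\mu j}^{-1},\mu)$ and $h=q_{\mu j}^{-1}q_{\mu i}$. Then
$$t_e(fwf)=hgq_{\lambda j},\qquad t_e(fw^2f)=hgq_{\lambda i}gq_{\lambda j}.$$
By (1), $t_e(t_f(w))=h(gq_{\lambda i})h^{-1}$. ∎

An *$\ell$-cube* is a family of words
$$w(\varepsilon)=z_0\,d_1(\varepsilon_1)\,z_1\cdots d_\ell(\varepsilon_\ell)\,z_\ell,\qquad\varepsilon\in\{0,1\}^\ell .$$
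Here each pair $(d_i(0),d_i(1))$ is either $(x_i,x_i^2)$ or $(x_iy_i,y_ix_i)$. The letters $x_i,y_i,z_i$ are distinct variables, and any of the $z_i$ may be omitted. There are finitely many $\ell$-cubes, and all words in one cube have equal content.

Given a cube, put $e=w(0,\dots,0)^0$ and $\Delta_0(\varepsilon)=t_e(w(\varepsilon))$. For $1\le j\le\ell$ and $\eta\in\{0,1\}^{\ell-j}$, put
$$\Delta_j(\eta)=\Delta_{j-1}(1,\eta)\,\Delta_{j-1}(0,\eta)^{-1}.$$

For $c,\ell\ge1$, let $\mathbf W(n,c,\ell)$ be the subvariety of $\mathbf C_n$ defined by
$$\Delta_\ell\approx e\quad\text{for each $\ell$-cube},\tag{1}$$
$$[fz_1f,\dots,fz_{c+1}f]\approx f,\qquad f=(z_1\cdots z_{c+1})^0.\tag{2}$$
The bracket is the iterated group commutator, so (2) says that subgroups are nilpotent of class at most $c$.

This variety is finitely based. It contains $\mathbf B$, because the two sides of each identity always lie in one subgroup.

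**Theorem 5.** *Every variety $\mathbf W(n,c,\ell)$ is HFB.*

Sections 5–7 prove this theorem. Theorem B follows from it and the next proposition.

**Proposition 6.** *If $S\in\mathbf C_n$ is as in Theorem B, then $S\in\mathbf W(n,c,\ell)$ for all sufficiently large $c,\ell$.*

*Proof.* **Case 1: all subgroups are $p$-groups.** Identity (2) holds for large $c$.

Adjoin a new identity to $S$, and let $R=\mathbb F_p[S^1]$. Let $I$ be the ideal spanned by differences of $\mathcal D$-related elements of $S$. Then $I=\bigoplus_D I_D$, where $D$ runs over the $\mathcal D$-classes and $I_D$ is the augmentation ideal of $\mathbb F_p[D]$.

The ideal $I$ is nilpotent. This is known [AMSV], and we recall the argument. If $D$ has structure group $G$, then $\mathbb F_p[D]$ is an algebra of matrices over $\mathbb F_p[G]$ with sandwich multiplication. Consider its map onto the algebra of the rectangular band $D/\mathcal H$. The kernel consists of the matrices over the augmentation ideal of $\mathbb F_p[G]$, and it is nilpotent because $G$ is a finite $p$-group. For elements of a rectangular band we have $a(b-b')a'=0$, so the augmentation ideal of its algebra has cube zero. Thus $I_D$ is nilpotent. Now order the $\mathcal D$-classes so that every initial union is an ideal of $S$. This gives a chain of ideals of $I$ whose factors are the $I_D$.

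Choose $\ell$ with $I^\ell=0$, and evaluate a cube in $S$. We take iterated differences, as for polynomial maps into nilpotent groups [Lei]. Let $\Phi_j$ consist of the $R$-valued functions of $0/1$ variables that have the form
$$\sum_U a_U\prod_{i\in U}\varepsilon_i,\qquad a_U\in I^{|U|+j},$$
where $I^0=R$. Then $\Phi_i\Phi_j\subseteq\Phi_{i+j}$. Also, if $F\in\Phi_j$, then $F(1,\cdot)-F(0,\cdot)\in\Phi_{j+1}$.

We have $d_i(\varepsilon_i)=d_i(0)+\varepsilon_i(d_i(1)-d_i(0))\in\Phi_0$. Since $e$ is constant and inverses are positive powers, every $\Delta_j$ lies in $\Phi_0$. Furthermore,
$$\Delta_j-e=\bigl(\Delta_{j-1}(1,\cdot)-\Delta_{j-1}(0,\cdot)\bigr)\,\Delta_{j-1}(0,\cdot)^{-1}.$$
By induction, $\Delta_j-e\in\Phi_j$. Hence $\Delta_\ell-e\in I^\ell=0$, which proves (1).

**Case 2: $S$ is a band of nilpotent groups.** For a prime $p$, write $a\sim_pb$ if $a\mathrel{\mathcal H}b$ and $ab^{-1}$ has order prime to $p$. In a finite nilpotent group, the elements of order prime to $p$ form a normal subgroup. So $\sim_p$ is an equivalence, and it can equally be defined using $b^{-1}a$.

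Let $a\sim_p b$, let $s\in S$, and put $f=(bs)^0$. Since $\mathcal H$ is a congruence and $b^0f=f$, the map $g\mapsto gf$ sends $H_b$ into $H_f$. It is a homomorphism, because $fg'f=g'f$ for $g'\in H_b$. It sends $ab^{-1}$ to $(as)(bs)^{-1}$, so $as\sim_pbs$. By symmetry, $\sim_p$ is a congruence.

The subgroups of $S/{\sim_p}$ are $p$-groups. The intersection of the congruences $\sim_p$, over the primes dividing $2n$, is equality. Thus $S$ embeds in a finite product of semigroups covered by Case 1. ∎

## 5. A chain condition for polynomials

Let $X_m=\{x_1,\dots,x_m\}$. A substitution $\theta:X_m\to X_{m'}^+$ is *full* if every letter of $X_{m'}$ occurs in some $\theta(x)$.

A *system* $E$ consists of abelian groups $E_m$ $(m\ge1)$ and a homomorphism $\theta:E_m\to E_{m'}$ for every full substitution. Morphisms commute with these maps, and subsystems are stable under them. Quotients and tensor products over $\mathbb Z$ are formed termwise. A system is *Noetherian* if ascending chains of subsystems stabilize. As for modules, this property passes to subsystems, quotients and extensions.

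We need three systems.

- $A_m=\mathbb Z[X_m^*]$ is the free ring, with the usual substitutions.
- $P_m$ is the monoid ring of the subsets of $X_m$ under union. Here $\theta U=\bigcup_{x\in U}\operatorname{con}(\theta x)$.
- $Q_m$ is free abelian on the triples $(U,x,U')$, with $x\in X_m$ and $U,U'\subseteq X_m$. Here
$$\theta(U,x,U')=\sum_{\theta x=uyu'}\bigl(\theta U\cup\operatorname{con}u,\ y,\ \operatorname{con}u'\cup\theta U'\bigr),$$
with one summand for each occurrence of a letter $y$ in $\theta x$.

**Lemma 7.** *Each system $P^{\otimes a}\otimes Q^{\otimes b}$ is Noetherian.*

*Proof.* We use the ordered surjections of Sam and Snowden [SS].

A basis element in degree $m$ consists of an index tuple $s=(s_1,\dots,s_b)\in[m]^b$, recording the middle letters, and subsets $U_1,\dots,U_{a+2b}$ of $X_m$. Encode it by the word $\mu$ of length $m$ whose $j$th letter is
$$\bigl(\{i:s_i=j\},\ \{i:x_j\in U_i\}\bigr).$$
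The alphabet is finite and independent of $m$. Fix an order on it. Order the basis in each degree first lexicographically by $s$, and then lexicographically by $\mu$.

Call a surjection $g:[m']\to[m]$ *ordered* if $g_*(j)=\min g^{-1}(j)$ is increasing in $j$. Let $\theta_g$ send $x_j$ to the product of the $x_{j'}$ with $g(j')=j$, in increasing order of $j'$. This substitution is full. For basis elements, write $\mu\preceq\mu'$ if $\mu'=\mu\circ g$ for some ordered surjection $g$.

*Claim 1. Every infinite sequence of basis elements has an infinite subsequence in which each term is $\preceq$ all later terms.*

In each word, mark the first occurrence of each letter. By (F5), we may assume that all the words use the same letters and that each marked word embeds in all later ones. Let $\iota$ be such an embedding of $\mu$ in $\mu'$. Put $g(\iota(j))=j$. Send any other position $j'$ to the first position in $\mu$ of the letter $\mu'_{j'}$. Then $\mu'=\mu\circ g$. The marks ensure that $g_*=\iota$, so $g$ is ordered.

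*Claim 2. Suppose that $f$ has least term $r\mu$, and that $\mu'=\mu\circ g$ is a basis element, with $g$ ordered. Then $\theta_gf$ has least term $r\mu'$.*

Let $s$ be the tuple of $\mu$. Since $\mu'$ is a valid code, each fibre $g^{-1}(s_i)$ is a singleton. So a basis element $\nu$ with tuple $s$ is sent to the single basis element $\nu\circ g$. If two such elements first differ at $j$, their images first differ at $g_*(j)$, with the same letters. Their order is therefore preserved.

Suppose instead that $\nu$ has tuple $s'>s$, with first difference at $i$. Every term of $\theta_g\nu$ has a tuple $s''$ with $s''_h\in g^{-1}(s'_h)$ for all $h$. Thus $s''_h=g_*(s_h)$ for $h<i$, while $s''_i\ge g_*(s'_i)>g_*(s_i)$. All these terms exceed $\mu'$. This proves Claim 2.

Now suppose that $E^1\subsetneq E^2\subsetneq\cdots$ are subsystems. For each $i$, choose a degree in which $E^i$ and $E^{i+1}$ differ. In that degree choose $f_i\in E^{i+1}\setminus E^i$ whose least term $r_i\mu_i$ has $\mu_i$ as large as possible.

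Restrict to a subsequence given by Claim 1. Since $\mathbb Z$ is Noetherian, some $r_j$ is an integer combination $\sum k_ir_i$ of earlier coefficients in this subsequence. Choose ordered surjections $g_i$ with $\mu_j=\mu_i\circ g_i$. Then
$$f_j-\sum k_i\,\theta_{g_i}f_i\in E^{j+1}\setminus E^j .$$
By Claim 2, its least basis element exceeds $\mu_j$. This contradicts the choice of $f_j$. ∎

Content extends to a surjective morphism $\operatorname{con}:A\to P$, which is a ring homomorphism in each degree. Let $J$ be its kernel.

**Proposition 8.** *For all $\ell,r\ge1$, the system $(A/J^\ell)^{\otimes r}$ is Noetherian.*

*Proof.* We use a derivative of Fox–Lewin type (compare [Lew]). Define $\partial:A\to Q$ on words by
$$\partial w=\sum_{w=uxu'}(\operatorname{con}u,\ x,\ \operatorname{con}u').$$
It commutes with substitutions. For the evident $P_m$-bimodule structure on $Q_m$, it satisfies
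$$\partial(fg)=(\partial f)\operatorname{con}(g)+\operatorname{con}(f)\,\partial g .$$
Hence it induces a morphism $J/J^2\to Q$.

This morphism is termwise split injective. To see this, choose a word $[U]$ of content $U$ for each $U\subseteq X_m$, with $[\varnothing]=1$. Define an additive map $\tau:Q_m\to J_m/J_m^2$ by
$$\tau(U,x,U')=\bigl([U]x-[U\cup\{x\}]\bigr)[U'].$$
Modulo $J_m^2$, the last factor may be replaced by any word of content $U'$. The sum for $\tau\partial w$ therefore telescopes to $w-[\operatorname{con}w]$. So $\tau\partial$ is the identity on $J_m/J_m^2$.

It follows that $P^{\otimes a}\otimes(J/J^2)^{\otimes b}$ embeds in $P^{\otimes a}\otimes Q^{\otimes b}$. By Lemma 7, it is Noetherian.

Finally, $A/J\cong P$, and multiplication maps $(J/J^2)^{\otimes k}$ onto $J^k/J^{k+1}$. By right exactness of the tensor product, $(A/J^\ell)^{\otimes r}$ has a finite filtration whose factors are quotients of systems $P^{\otimes a}\otimes(J/J^2)^{\otimes b}$. ∎

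## 6. A chain condition for kernels

Fix $\mathbf W=\mathbf W(n,c,\ell)$, and let $\rho_{\mathbf W}$ be its equational theory. Let $\mathcal F$ be the set of fully invariant congruences $\rho$ on $\{x_1,x_2,\dots\}^+$ with $\rho_{\mathbf W}\subseteq\rho\subseteq\beta$. These correspond to the varieties between $\mathbf B$ and $\mathbf W$. Put
$$\ker\rho=\{w:w\mathrel\rho w^2\}.$$

**Proposition 9.** *For every ascending chain in $\mathcal F$, the kernels stabilize.*

*Proof.* Since $\mathbf B\subseteq\mathbf W$, content is well defined in the $\mathbf W$-free semigroup on $X_m$. By (F1), its elements of content $X_m$ form a completely simple semigroup $K_m$. Choose an idempotent $e_m\in K_m$, and put $G_m=H_{e_m}$ and $t_m=t_{e_m}$. By identity (2), $G_m$ is nilpotent of class at most $c$.

A full substitution $\theta$ maps $K_m$ into $K_{m'}$. By Lemma 4(1), the map
$$\hat\theta=t_{m'}\circ\theta:G_m\to G_{m'}$$
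is a group homomorphism. Thus the lower central factors
$$\Gamma^i_m=\gamma_i(G_m)/\gamma_{i+1}(G_m)$$
form systems $\Gamma^i$. We first show that these are Noetherian.

Let $A^\circ$ be the subsystem of $A$ spanned in degree $m$ by the words of content $X_m$. Define $\kappa:A^\circ\to\Gamma^1$ additively, sending each word $w$ to the class of $t_m(w)$. This map is surjective. It is a morphism, since by Lemma 4(2) the element
$$\hat\theta(t_m(w))=t_{m'}\bigl(t_{\theta e_m}(\theta w)\bigr)$$
is conjugate to $t_{m'}(\theta w)$.

The ideal $J_m$ is generated by the elements $u^2-u$ and $vu-uv$, for nonempty words $u,v$. Hence $J_m^\ell$ is spanned by the alternating sums $\sum_\varepsilon(-1)^{|\varepsilon|}w(\varepsilon)$ of substitution instances of $\ell$-cubes. Each such sum involves only one content. So $A_m^\circ\cap J_m^\ell$ is spanned by the sums of content $X_m$.

For such an instance, apply $t_m$ to the equality $\Delta_\ell=e$ and pass to $\Gamma^1_m$. Lemma 4 gives
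$$\sum_\varepsilon(-1)^{|\varepsilon|}\kappa(w(\varepsilon))=0 .$$
Therefore $\Gamma^1$ is a quotient of $E=A^\circ/(A^\circ\cap J^\ell)$.

The system $E$ is a subsystem of $A/J^\ell$, and the grading by content makes it termwise a direct summand. So $E^{\otimes i}$ embeds in $(A/J^\ell)^{\otimes i}$. Iterated commutators give a surjective morphism $(\Gamma^1)^{\otimes i}\to\Gamma^i$. By Proposition 8, every $\Gamma^i$ is Noetherian.

For $\rho\in\mathcal F$, let
$$N_m(\rho)=\{g\in G_m:g\mathrel\rho e_m\}.$$
These are normal subgroups. Full invariance of $\rho$ gives $\hat\theta N_m(\rho)\subseteq N_{m'}(\rho)$. Thus, for each $i$, the images of $N_m(\rho)\cap\gamma_i(G_m)$ form a subsystem of $\Gamma^i$.

Along an ascending chain in $\mathcal F$, these subsystems stabilize for $i=1,\dots,c$. Two nested subgroups of a nilpotent group are equal if they induce the same subgroup in every lower central factor. Hence the groups $N_m(\rho)$ stabilize simultaneously for all $m$.

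By Lemma 4(1), applied to the image of $K_m$ modulo $\rho$, a word $w$ of content $X_m$ lies in $\ker\rho$ exactly when $t_m(w)\in N_m(\rho)$. Every word has content $X_m$ for some $m$ after renaming its variables. So the kernels stabilize. ∎

## 7. Protected congruences and induction on content

For $\rho\in\mathcal F$, write $u\mathrel{\rho^L}v$ if $\operatorname{con}u=\operatorname{con}v$ and
$$u\omega\mathrel{\mathcal R}v\omega\quad\text{modulo }\rho,$$
where $\omega$ is a fresh variable. Define $\rho^R$ dually, using $\omega u\mathrel{\mathcal L}\omega v$.

**Lemma 10.** *The operations $\rho\mapsto\rho^L$ and $\rho\mapsto\rho^R$ are monotone maps $\mathcal F\to\mathcal F$, and $\rho\subseteq\rho^L\cap\rho^R$.*

*Proof.* By (F1), the displayed condition is a pair of identities. It is therefore preserved by substitutions and is independent of the choice of $\omega$. Thus $\rho^L$ is a fully invariant equivalence. It is left compatible because $\mathcal R$ is a left congruence. It is right compatible by the substitution $\omega\mapsto q\omega$, for any word $q$. Monotonicity and the inclusion $\rho\subseteq\rho^L$ are clear.

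If $u\mathrel{\rho^L}v$, then $u\omega v\omega\mathrel\beta v\omega$. Comparing prefixes by (F2) gives $u\mathrel\beta v$. Hence $\rho^L\in\mathcal F$. The argument for $\rho^R$ is dual. ∎

For a possibly empty word $\alpha\in\{L,R\}^*$, let $\rho^\alpha$ be the result of applying the indicated operations in order.

**Lemma 11.** *A congruence $\rho\in\mathcal F$ is determined by the family of kernels $\ker\rho^\alpha$, $\alpha\in\{L,R\}^*$.*

*Proof.* Only pairs with $u\mathrel\beta v$ can belong to a member of $\mathcal F$. Two elements of a completely regular semigroup are equal exactly when they are $\mathcal H$-related and their quotient is idempotent. If $u,v$ involve one variable, they are automatically $\mathcal H$-related. In that case $u\mathrel\rho v$ is equivalent to $uv^{-1}\in\ker\rho$.

Otherwise, by (F2), $\operatorname{pre}(u)$ and $\operatorname{pre}(v)$ omit the same variable $x$. By (F1), modulo $\rho$ we have $u\mathrel{\mathcal R}\operatorname{pre}(u)x$ and $v\mathrel{\mathcal R}\operatorname{pre}(v)x$. The variable $x$ is fresh for both prefixes. Together with the dual observation, this gives
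$$u\mathrel\rho v\iff uv^{-1}\in\ker\rho,\quad \operatorname{pre}(u)\mathrel{\rho^L}\operatorname{pre}(v),\quad \operatorname{suf}(u)\mathrel{\rho^R}\operatorname{suf}(v).$$
The prefixes and suffixes have smaller content. Apply this equivalence to all the $\rho^\alpha$ simultaneously, and induct on $|\operatorname{con}u|$. ∎

**Proof of Theorem 5.** Suppose that $\rho_1\subsetneq\rho_2\subsetneq\cdots$ is a chain in $\mathcal F$. By Lemmas 10 and 11, there are words $\alpha_i$ with
$$\ker\rho_i^{\alpha_i}\subsetneq\ker\rho_{i+1}^{\alpha_i}.$$
By (F5), there is an infinite set of indices on which $\alpha_i$ is a scattered subword of $\alpha_j$ whenever $i<j$. For such $i<j$, Lemma 10 gives
$$\rho_i^{\alpha_i}\subseteq\rho_{i+1}^{\alpha_i}\subseteq\rho_j^{\alpha_j}.$$
These congruences $\rho_i^{\alpha_i}$ form an ascending chain with strictly increasing kernels, contradicting Proposition 9. So descending chains of varieties between $\mathbf B$ and $\mathbf W$ stabilize.

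Now let $\mathbf V_1\supseteq\mathbf V_2\supseteq\cdots$ be arbitrary subvarieties of $\mathbf W$. We have just shown that the joins $\mathbf V_i\vee\mathbf B$ stabilize. The meets $\mathbf V_i\cap\mathbf B$ stabilize by (F3). In a modular lattice, comparable elements with the same meet and the same join with a fixed element are equal. By (F4), the chain $\mathbf V_i$ stabilizes.

Every subvariety of $\mathbf W$ is therefore defined within $\mathbf W$ by finitely many identities. Since $\mathbf W$ is finitely based, it is HFB. ∎

**Proof of Theorem B.** By Proposition 6, $\operatorname{var}S\vee\mathbf B$ lies in some $\mathbf W(n,c,\ell)$. Apply Theorem 5. For the last assertion, a semigroup satisfying $x^3\approx x$ is completely regular, and its subgroups have exponent at most $2$. ∎

**Remarks.** By Zorn's lemma, every variety without a finite basis contains a minimal such variety. Theorems A and B show that $\mathbf C_2$ contains one, and that no such subvariety of $\mathbf C_2$ is generated by a finite semigroup.

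Theorem B does not cover every finite completely regular semigroup with nilpotent subgroups. When several primes occur and $\mathcal H$ is not a congruence, the decomposition in Proposition 6 can fail, and we leave that case open.

## References

- [AMR] M. D. Atkinson, M. M. Murphy, N. Ruškuc, Partially well-ordered closed sets of permutations, *Order* 19 (2002).
- [AMSV] J. Almeida, S. Margolis, B. Steinberg, M. Volkov, Representation theory of finite semigroups, semigroup radicals and formal language theory, *Trans. Amer. Math. Soc.* 361 (2009).
- [Bi] A. P. Biryukov, Varieties of idempotent semigroups, *Algebra i Logika* 9 (1970).
- [Fe] C. F. Fennemore, All varieties of bands I, II, *Math. Nachr.* 48 (1971).
- [Ge] J. A. Gerhard, The lattice of equational classes of idempotent semigroups, *J. Algebra* 15 (1970).
- [GR] J. A. Green, D. Rees, On semi-groups in which $x^r=x$, *Proc. Cambridge Philos. Soc.* 48 (1952).
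- [Hi] G. Higman, Ordering by divisibility in abstract algebras, *Proc. London Math. Soc.* (3) 2 (1952).
- [K1] J. Kaďourek, Uncountably many varieties of completely simple semigroups with metabelian subgroups, *Glasgow Math. J.* (2006).
- [K2] J. Kaďourek, On finite completely simple semigroups having no finite basis of identities, *Semigroup Forum* (2018), doi:10.1007/s00233-017-9907-0.
- [Lei] A. Leibman, Polynomial mappings of groups, *Israel J. Math.* 129 (2002).
- [Lew] J. Lewin, A matrix representation for associative algebras I, *Trans. Amer. Math. Soc.* 188 (1974).
- [LN] S. Bershadsky, S. Kublanovsky, G. Mashevitzky (eds.), The Lyapin's notebook: a collection of unsolved problems in Semigroup Theory, arXiv:2604.04763.
- [OP] S. Oates, M. B. Powell, Identical relations in finite groups, *J. Algebra* 1 (1964).
- [Pa] F. Pastijn, The lattice of completely regular semigroup varieties, *J. Austral. Math. Soc. Ser. A* 49 (1990).
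- [Pk] L. Polák, On varieties of completely regular semigroups I, II, *Semigroup Forum* 32 (1985) and 36 (1987).
- [Pol] G. Pollák, On hereditarily finitely based varieties of semigroups, *Acta Sci. Math. (Szeged)* 37 (1975).
- [PR] M. Petrich, N. R. Reilly, *Completely Regular Semigroups*, Wiley, 1999.
- [R1] V. V. Rasin, On the lattice of varieties of completely simple semigroups, *Semigroup Forum* 17 (1979).
- [R2] V. V. Rasin, Varieties of orthodox Clifford semigroups, *Izv. Vyssh. Uchebn. Zaved. Mat.* (1982), no. 11.
- [RZW] M. Ren, X. Zhao, A. Wang, On the varieties of ai-semirings satisfying $x^3\approx x$, *Algebra Universalis* 77 (2017).
- [SS] S. V Sam, A. Snowden, Gröbner methods for representations of combinatorial categories, *J. Amer. Math. Soc.* 30 (2017).
- [SV] L. N. Shevrin, M. V. Volkov, Identities of semigroups, *Soviet Math. (Iz. VUZ)* 29:11 (1985).
- [WW] A. Wang, L. Wang, The finite basis problem for multiplicatively idempotent semirings, arXiv:2610.27463.
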